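\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem*{nota*}{Notation}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remarks}
\numberwithin{equation}{prop}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\step}[2]{\medskip\noindent$#1^\circ$ {\it #2}\par}

\begin{document}
\title{Non-injective entire maps of the non-archimedean plane\\ with Jacobian one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Jacobian conjecture is false for entire maps of the plane over every complete,
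non-trivially valued, non-archimedean field of characteristic $0$, for instance over $\Q_p$ and
$\C((T))$. The reason is an extension theorem: any map of Jacobian one on a bidisc becomes entire
after a change of variables on a smaller bidisc. We deduce a Runge approximation theorem for maps
of Jacobian one. In residue characteristic $0$, it says that the entire ones are dense among those
defined on the closed unit bidisc.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $K$ be a field of characteristic $0$, complete for a non-trivial non-archimedean absolute value.
Keller's problem \cite{Ke} asks whether a polynomial self-map of $\A^n$ with Jacobian $1$ is
invertible. Alp\"oge's example of July 2026 shows that the answer is negative for $n\ge3$, and the
case $n=2$ is open (see \cite{Ga}). Over $\C$, the same question for entire maps is disposed of by
$(e^x,ye^{-x})$. Over $K$ there is no entire exponential, since an entire function without zeros is
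constant. An \'etale entire self-map of $\A^n$ therefore has constant Jacobian, exactly as a
polynomial one does, and Keller's problem has a natural non-archimedean form:
\begin{center}
{\it Is every entire self-map of $\A^n$ over $K$ with Jacobian $1$ injective?}
\end{center}
The answer is yes for $n=1$, and no for $n\ge3$ by the polynomial example. For $n=2$, a positive
answer over $\C_p$ would prove the plane Jacobian conjecture, and for a trivial absolute value the
question is that conjecture. We show that for $n=2$ the answer is negative over every $K$ as above.

Several enlargements of the plane problem were studied before. Orevkov \cite{Or} constructed a
non-injective holomorphic immersion into $\C^2$, meromorphic along a rational curve of
self-intersection $1$ and defined on a punctured neighborhood of that curve. Dubouloz and Palka
\cite{DP} constructed non-proper \'etale endomorphisms of algebraic surfaces close to the plane.
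Hamada, Kato and Komiya \cite{HKK} considered integral maps of a closed polydisc. They showed that
this version is equivalent to the polynomial one in residue characteristic $0$, and is false in
positive residue characteristic. None of these works gives a map defined on the whole plane. We have
not found the question for non-archimedean entire maps stated in print, and we know of no earlier
result that decides it for $n=2$ over any field.

Non-injective maps of Jacobian $1$ on a bidisc are easy to write down, so the difficulty is to pass
from a bidisc to the plane. In complex analysis this is Problem 2 of Forstneri\v{c} \cite{Fo}: is an
equidimensional immersion of a convex domain a limit of entire immersions? The variant with constant
Jacobian is raised there as well, in connection with Keller's problem. For complex immersions of
polydiscs, an approximation theorem is proved in the recent preprint \cite{Im}, by means of an
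attracting basin and coordinates on its exterior. Over $K$, only maps of constant Jacobian can be
limits of entire immersions, so it is this variant that has to be solved. We solve it in dimension
two, up to a fixed loss of radius when the residue characteristic is positive.

The paper is organized as follows. In the first chapter, we prove that a map of Jacobian $1$ on a
bidisc is, on a smaller bidisc and up to an automorphism close to the identity, the restriction of an
entire map of Jacobian $1$ (see \ref{main}). We enlarge one radius at a time. After a shear, the map
can be brought to the normal form $(f(x),\,q(x)+y/f'(x))$ along a circle $|x|=t$. This is obtained by
solving a Hamiltonian equation by its Taylor series, as one does at a generic point in the theory of
$p$-adic differential equations \cite{DGS}. The normal form extends outwards until $f'$ vanishes.
Before that happens, we add a large monomial to $q$ and exchange the roles of the two components. The
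resulting normal form extends to infinity. The pieces are glued by splitting a change of variables
into an inner and an outer factor, a method due to Forstneri\v{c} \cite[Theorem 4.1]{Fo} over $\C$.

In the second chapter, we apply this to a thickened nodal cubic and obtain the counterexample (see
\ref{counter}). We then show that a generic entire map of Jacobian $1$ has an infinite fiber (see
\ref{generic}). Finally, we remove the change of variables by an argument of Anders\'en--Lempert type
\cite{An,AL}, which gives the Runge theorem (see \ref{runge}). The works cited above serve as context
and as sources of ideas; the proofs use only elementary non-archimedean analysis. They do not decide
the polynomial conjecture in the plane.

\begin{nota*}
We fix $\pi\in K$ with $0<|\pi|<1$. If the residue characteristic is $p>0$, we put
$\omega=|p|^{1/(p-1)}$; otherwise we put $\omega=1$. Thus $|n!|\ge\omega^{n-1}$ for $n\ge1$. The
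symbol $|\cdot|$ applied to an integer always means its absolute value in $K$.

Radii are arbitrary positive real numbers. For an interval $I\subset[0,\infty)$, let $A(I,s)$ be the
ring of series $g=\sum_{i\in\Z,\,j\ge0}c_{ij}x^iy^j$ over $K$ such that $|c_{ij}|t^is^j\to0$ for every
$t>0$ in $I$, with no negative power of $x$ if $0\in I$. It carries the multiplicative norms
$|g|_{t,s}=\max|c_{ij}|t^is^j$. We write $|g|_t$ if $g$ does not involve $y$. We regard $A(I,s)$ as
the ring of functions on $\{|x|\in I,\ |y|\le s\}$. This domain is denoted by $B(r,s)$ for $I=[0,r]$,
by $C(t,s)$ for $I=\{t\}$, and by $\A^1\times D_s$ for $I=[0,\infty)$. A power series is {\it entire}
if it converges on every $B(r,s)$.

A {\it map} is a pair of functions $F=(P,Q)$, and $|F|_{t,s}$ is the maximum of their norms. It is a
{\it Keller map} if $\Jac F=P_xQ_y-P_yQ_x$ equals $1$. For changes of variables we use the weighted
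norm
\[
\|(v_1,v_2)\|_{t,s}=\max\bigl(|v_1|_{t,s}/t,\ |v_2|_{t,s}/s\bigr).
\]
For $0<\theta<1$, a map $h$ on $B(t,s)$ or on $C(t,s)$ is {\it $\theta$-close to the identity} if
$\|h-\id\|_{t,s}\le\theta$, where $\id=(x,y)$.
\end{nota*}

\section{An extension theorem for Keller maps of a bidisc}

\subsection{Statement of the extension theorem}

\begin{theo}\label{main}
Let $F$ be a Keller map on $B(r_0,\sigma)$. Let $r,s,\theta$ be positive numbers such that
\[
r<r_0,\qquad \frac{s}{\omega\sigma}<\theta<1 .
\]
Then there exist an entire Keller map $E$ and an automorphism $\alpha$ of $B(r,s)$, $\theta$-close to
the identity, such that $E=F\circ\alpha$ on $B(r,s)$.
\end{theo}

\begin{rema}
\begin{enumerate}
\item No injectivity and no bound on $F$ are assumed. In residue characteristic $0$, the bidisc
$B(r,s)$ may be any bidisc whose two radii are smaller than those of $B(r_0,\sigma)$.
\item By the chain rule, $\alpha$ is itself a Keller map.
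\end{enumerate}
\end{rema}

The theorem will be deduced from the following extension in one direction.

\begin{prop}\label{onedir}
Under the hypotheses of \ref{main}, there exist a Keller map $F'$ on $\A^1\times D_s$ and an
automorphism $\alpha$ of $B(r,s)$, $\theta$-close to the identity, such that $F'=F\circ\alpha$ on
$B(r,s)$.
\end{prop}

\subsection{Changes of variables close to the identity}

\begin{empt}[Substitution]\label{subst}
We work on $B(t,s)$ or on $C(t,s)$ and omit the radii from the norms. For $m=(m_1,m_2)\in\N^2$, the
divided derivative $\partial^{[m]}=\partial_x^{m_1}\partial_y^{m_2}/m_1!m_2!$ multiplies coefficients
by integers, so $|\partial^{[m]}g|\le|g|t^{-m_1}s^{-m_2}$. If $h=\id+v$ with $\|v\|<1$, Taylor's formula
$g\circ h=\sum_m(\partial^{[m]}g)\,v^m$ defines a continuous $K$-algebra endomorphism. For two such
maps $h,h'$ it gives
\begin{equation}\label{lip}
|g\circ h-g\circ h'|\le|g|\,\|h-h'\| .
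\end{equation}
Taking $h'=\id$, we see that $g\mapsto g\circ h$ differs from the identity by an operator of norm at
most $\|h-\id\|$. It is therefore an isometric automorphism. It follows that the maps $\theta$-close
to the identity form a group, and that on a bidisc they permute the $K$-points. They satisfy
$|\Jac h-1|\le\theta$. Writing $O(\epsilon)$ for a pair of weighted norm at most $\epsilon$, we also
get from \eqref{lip}
\begin{equation}\label{compo}
\begin{aligned}
h\circ h'&=\id+(h-\id)+(h'-\id)+O\bigl(\|h-\id\|\,\|h'-\id\|\bigr),\\
h^{-1}\circ h'&=\id+(h'-h)+O\bigl(\|h-\id\|\,\|h'-h\|\bigr).
\end{aligned}
\end{equation}
\end{empt}

\begin{lemm}\label{perturb}
Let $G$ be a Keller map on $C(t,s)$ and let $0<\theta<1$. There exists $\eta>0$ such that every map
$G'$ on $C(t,s)$ with $|G'-G|\le\eta$ is of the form $G\circ k$, with $k$ $\theta$-close to the
identity.
\end{lemm}

\begin{proof}
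For $\|v\|<1$, write $G\circ(\id+v)=G+DG\cdot v+R(v)$. Taylor's formula gives $R(0)=0$ and
\[
|R(v)-R(v')|\le|G|\max(\|v\|,\|v'\|)\,\|v-v'\| .
\]
As $\Jac G=1$, the matrix $DG$ is invertible over the ring of functions, so there is $\Lambda$ with
$\|DG^{-1}w\|\le\Lambda|w|$ for all pairs $w$. Choose $0<\delta\le\theta$ with $\Lambda|G|\delta<1$,
and put $\eta=\delta/\Lambda$. Then $v\mapsto DG^{-1}(G'-G-R(v))$ is a contraction of the ball
$\|v\|\le\delta$. Its fixed point $v$ gives $k=\id+v$.
\end{proof}

The next lemma is the non-archimedean counterpart of the splitting and patching argument of \cite{Fo}.

\begin{lemm}\label{glue}
Let $I$ be $[t,t']$ or $[t,\infty)$. Let $F$ be a map on $B(t,s)$ and $G$ a map with components in
$A(I,s)$. Suppose that $F\circ k=G$ on $C(t,s)$ for some $k$ which is $\theta$-close to the identity.
Then there exist a map $F'$ with components in $A([0,t]\cup I,s)$ and maps $\alpha,\beta$ such that
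\begin{enumerate}
\item $\alpha$ is $\theta$-close to the identity on $B(r,s)$ for all $r\le t$, and $F'=F\circ\alpha$
there;
\item $\beta$ is $\theta$-close to the identity on $C(u,s)$ for all $u\in I$, and $F'=G\circ\beta$
there.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $V_+$ (resp.\ $V_-$) be the space of pairs $(xg_1,g_2)$ on $C(t,s)$ such that $g_1,g_2$ involve
only non-negative (resp.\ negative) powers of $x$. The space of all pairs is $V_+\oplus V_-$, and the
two projections $\Pi_\pm$ have norm at most $1$. Write $k=\id+e$. By \eqref{lip}, the map
\[
b\longmapsto-\Pi_-\bigl(e\circ(\id+b)\bigr)
\]
is a contraction of the ball of radius $\theta$ in $V_-$. Let $b$ be its fixed point, and put
$\beta=\id+b$ and $\alpha=k\circ\beta$. Then $\alpha-\id=b+e\circ\beta$ lies in $V_+$ and has norm at
most $\theta$. The weighted norm of an element of $V_+$ does not increase when $t$ decreases, and that
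of an element of $V_-$ does not increase when $t$ increases. This gives the assertions on closeness.

Now $F\circ\alpha$ has components in $A([0,t],s)$, and $G\circ\beta$ has components in $A(I,s)$. On
$C(t,s)$ we have $F\circ\alpha=F\circ k\circ\beta=G\circ\beta$. So they are one and the same pair of
series, which is the required $F'$.
\end{proof}

\subsection{A normal form along a circle}

For a map $(P,Q)$ we put $f=P(x,0)$ and $q=Q(x,0)$. We say that a Keller map $(P,Q)$ on $C(t,\tau)$ is
{\it prepared} if $f'$ is a unit on the circle $|x|=t$ and
\[
|P_x|_{t,\tau}\le|f'|_t,\qquad \tau\,|P_y|_{t,\tau}\le t\,|f'|_t .
\]

\begin{lemm}\label{normal}
Let $F=(P,Q)$ be a prepared Keller map on $C(t,\tau)$, let $0<\theta<1$ and put $s=\theta\omega\tau$.
There exists $k$, $\theta$-close to the identity on $C(t,s)$, such that
\[
F\circ k=\bigl(f(x),\ q(x)+y/f'(x)\bigr).
\]
\end{lemm}

\begin{proof}
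Consider the derivation $H=P_x\partial_y-P_y\partial_x$ of $A(\{t\},\tau)$. Since $F$ is prepared, its
operator norm is at most $|f'|_t/\tau$. Moreover $HP=0$ and $HQ=\Jac F=1$. For $g\in A(\{t\},\tau)$,
put
\[
\kappa(g)=\sum_{n\ge0}\frac1{n!}\Bigl(\frac{y}{f'(x)}\Bigr)^n(H^ng)(x,0).
\]
For $n\ge1$, the norm on $C(t,s)$ of the $n$th term is at most
\[
(s/\tau)^n\,\omega^{1-n}\,|g|_{t,\tau}=\omega\theta^n|g|_{t,\tau}.
\]
Hence the series converges. By the Leibniz rule, $\kappa$ is a continuous $K$-algebra homomorphism
from $A(\{t\},\tau)$ to $A(\{t\},s)$.

Put $k=(\kappa(x),\kappa(y))$. The estimate gives $|\kappa(x)-x|_{t,s}\le\omega\theta t\le\theta t$.
Since $(Hy)(x,0)=f'$, the terms of index $0$ and $1$ in $\kappa(y)$ add up to $y$. Therefore
$|\kappa(y)-y|_{t,s}\le\omega\theta^2\tau=\theta s$, and $k$ is $\theta$-close to the identity. The
homomorphisms $\kappa$ and $g\mapsto g\circ k$ agree on $K[x^{\pm1},y]$, so they agree by continuity.
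Finally $\kappa(P)=f$ and $\kappa(Q)=q+y/f'$.
\end{proof}

We say that a function of $x$ has a {\it dominant monomial on $I$} if it can be written $cx^i(1+g)$
with $c\in K^\times$ and $|g|_u<1$ for all $u\in I$. It is then a unit on $\{|x|\in I\}$. We now show
that any Keller map is prepared after a suitable shear.

\begin{lemm}\label{shear}
Let $F=(P,Q)$ be a Keller map on $B(r_0,\sigma)$, and let $0<r<r_0$, $0<\tau<\sigma$ and $\epsilon>0$.
There exist $r<t<t'<r_0$ and a monomial $\psi=cx^M$ with $|\psi|_r\le\epsilon$ and
$|\psi|_{t'}\le\sigma$, such that the Keller map
\[
\widetilde F=(\widetilde P,\widetilde Q)=F(x,y+\psi)
\]
on $B(t',\sigma)$ is prepared on $C(t,\tau)$, and the derivative of $f=\widetilde P(x,0)$ has a
dominant monomial on $[t,t']$.
\end{lemm}

\begin{proof}
Write $P=\sum p_{ij}x^iy^j$ and $m_{ij}=\max(|i|,|j|)$. Consider
\[
w(u,v)=\max\bigl(|xP_x|_{u,v},\ |yP_y|_{u,v}\bigr)=\max_{i,j}\ m_{ij}|p_{ij}|u^iv^j .
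\]
This is positive, because $P$ is not constant. On the rectangle $[r,r_0]\times[\tau,\sigma]$, only
finitely many terms can attain the maximum, and two distinct non-zero terms agree on a nowhere dense
set. Hence there is an open rectangle $U=(u_1,u_2)\times(v_1,v_2)$ inside it, with $u_1>r$, on which
the maximum is attained by a single term, of fixed index $(a,b)$.

Among any two consecutive integers $M$, at least one satisfies $|a+Mb|=m_{ab}$. Otherwise, taking the
difference would give $|b|<m_{ab}$, and then also $|a|<m_{ab}$. Choose such an $M\ge1$, so large that
\[
(u_2/u_1)^M>|\pi|^{-1},\qquad \sigma(r/u_1)^M\le\epsilon .
\]
By the first inequality, there exist $c\in\pi^\Z$ and $u\in(u_1,u_2)$ with $|c|u^M\in(v_1,v_2)$. Put
$\psi=cx^M$. We can then choose $t<t'$ such that $(u,|\psi|_u)\in U$ for all $u\in[t,t']$. In
particular $|\psi|_{t'}\le\sigma$, and the second inequality gives $|\psi|_r\le\epsilon$.

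We have
\[
xf'(x)=\sum_{i,j}(i+Mj)\,p_{ij}\,x^i\psi^j .
\]
At a radius $u\in[t,t']$, the term of index $(a,b)$ has norm $w(u,|\psi|_u)$. The other terms have
smaller norm, since $|i+Mj|\le m_{ij}$, and they tend to $0$. So $f'$ has a dominant monomial on
$[t,t']$, and $t|f'|_t=w(t,v)$, where $v=|\psi|_t$.

Since $\tau\le v$, we have $|g(x,y+\psi)|_{t,\tau}\le|g|_{t,v}$ for every function $g$ on
$B(r_0,\sigma)$. From
\[
x\widetilde P_x=(xP_x+M\psi P_y)(x,y+\psi),\qquad \widetilde P_y=P_y(x,y+\psi),
\]
we obtain $t|\widetilde P_x|_{t,\tau}\le w(t,v)$ and
$\tau|\widetilde P_y|_{t,\tau}\le v|P_y|_{t,v}\le w(t,v)$. Thus $\widetilde F$ is prepared.
\end{proof}

\subsection{Proof of the extension theorem}

\begin{proof}[Proof of Proposition \ref{onedir}]
The proof has five steps. Put $\tau=s/(\omega\theta)$, so that $\tau<\sigma$.

\step{1}{The first normal form.}
Apply \ref{shear} with $\epsilon=\theta s$. We get radii $r<t<t'$ and a shear $S=(x,y+\psi)$ which is
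$\theta$-close to the identity on $B(r,s)$. Put $\widetilde F=F\circ S$ and
$(f,q)=\widetilde F(x,0)$. The series $f$ and $q$ converge for $|x|\le t'$, and $f'$ has a dominant
monomial on $[t,t']$. By \ref{normal}, there exists $k_0$, $\theta$-close to the identity on $C(t,s)$,
such that
\[
\widetilde F\circ k_0=G_0,\qquad\text{where}\quad G_0=(f,\ q+y/f').
\]
Note that $G_0$ is a Keller map. Let $\eta$ be the number attached to $G_0$ and $\theta$ by
\ref{perturb}.

\step{2}{Making the second component large.}
Choose polynomials $f_1,q_1$, close to $f,q$ for the norm $|\cdot|_{t'}$, such that $f_1'$ has a
dominant monomial on $[t,t']$ and
\[
\bigl|(f_1,\ q_1+y/f_1')-G_0\bigr|_{t,s}\le\eta .
\]
Next, choose an integer $L>\max(0,\deg q_1)$ with $|L|=1$, and $c'\in\pi^\Z$, such that
\[
|c'|t^L\le\eta,\qquad |c'|t'^L>\max\bigl(t'|q_1'|_{t'},\ \tau/|f_1'|_{t'}\bigr).
\]
This is possible because $(t'/t)^L\to\infty$. Put $g=q_1+c'x^L$. The leading term of the polynomial
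$g'$ dominates at the radius $t'$, hence on all of $[t',\infty)$. Moreover
\[
\tau/|f_1'|_{t'}\le t'\,|g'|_{t'} .\tag{$*$}
\]

\step{3}{Extension to the radius $t'$.}
The map $G_1=(f_1,\ g+y/f_1')$ is a Keller map for $t\le|x|\le t'$ and all $y$. It satisfies
$|G_1-G_0|_{t,s}\le\eta$. So $G_1=G_0\circ k_1=\widetilde F\circ(k_0\circ k_1)$ on $C(t,s)$, with
$k_1$ $\theta$-close to the identity. Lemma \ref{glue} gives a map $F_1$ on $B(t',s)$ such that
\[
F_1=\widetilde F\circ\alpha_1\ \text{ on }B(r,s),\qquad F_1=G_1\circ\beta_1\ \text{ on }C(t',s).
\]
Here $\alpha_1$ and $\beta_1$ are $\theta$-close to the identity on these two domains respectively.

\step{4}{Exchange of the components and extension to infinity.}
Put $P^*=g+y/f_1'$ and consider the Keller map $(P^*,-f_1)$ on $C(t',\tau)$. By $(*)$, we have
\[
|P^*_x|_{t',\tau}\le\max\Bigl(|g'|_{t'},\ \frac{\tau}{t'|f_1'|_{t'}}\Bigr)=|g'|_{t'},
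\qquad \tau\,|P^*_y|_{t',\tau}\le t'|g'|_{t'} .
\]
Since $P^*(x,0)=g$, this map is prepared. By \ref{normal}, there exists $k_2$, $\theta$-close to the
identity on $C(t',s)$, with $(P^*,-f_1)\circ k_2=(g,\,-f_1+y/g')$. In other words,
\[
G_1\circ k_2=G_2,\qquad\text{where}\quad G_2=(f_1-y/g',\ g).
\]
As $g'$ is a unit for $|x|\ge t'$, the map $G_2$ is a Keller map with components in
$A([t',\infty),s)$. On $C(t',s)$ we have $F_1\circ(\beta_1^{-1}\circ k_2)=G_2$. A second application
of \ref{glue} gives a map $F_2$ on $\A^1\times D_s$ such that
\[
F_2=F_1\circ\alpha_2\ \text{ on }B(r,s),\qquad F_2=G_2\circ\beta_2\ \text{ on }C(u,s)\text{ for all }u\ge t',
\]
with $\alpha_2$ and $\beta_2$ $\theta$-close to the identity on these domains.

\step{5}{Correction of the Jacobian.}
Let $J=\Jac F_2$, which is a function on $\A^1\times D_s$. On $C(u,s)$ with $u\ge t'$, it equals
$\Jac\beta_2$. Hence $|J-1|_{u,s}\le\theta$ for all large $u$. It follows that $J$ does not involve
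$x$, and that it is a unit. The map $\alpha_3=(x/J(y),y)$ is an automorphism of $\A^1\times D_s$ with
Jacobian $1/J$, and it is $\theta$-close to the identity on $B(r,s)$. So $F'=F_2\circ\alpha_3$ is a
Keller map on $\A^1\times D_s$. On $B(r,s)$ it equals $F\circ\alpha$, where
$\alpha=S\circ\alpha_1\circ\alpha_2\circ\alpha_3$ is $\theta$-close to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We alternate between the two coordinates.

\step{1}{The first extension.}
Choose $\theta_1$ and $\rho_1>s$ such that $\rho_1/(\omega\sigma)<\theta_1$ and
$\theta_1\rho_1\le\theta s$. This is possible: take $\theta_1$ strictly between $s/(\omega\sigma)$ and
$\theta$, and then $\rho_1$ close to $s$. Proposition \ref{onedir}, applied with the radii $r,\rho_1$,
gives a Keller map $F_1$ on $\A^1\times D_{\rho_1}$ with $F_1=F\circ\alpha_1$ on $B(r,\rho_1)$. We have
$\|\alpha_1-\id\|_{r,s}\le\theta_1\rho_1/s\le\theta$.

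\step{2}{The later extensions have arbitrarily small error.}
Exchanging the two coordinates, both in the source and in the target, preserves Keller maps. So
\ref{onedir} also holds with the roles of $x$ and $y$ exchanged. Let $\Phi$ be a Keller map on
$\A^1\times D_\rho$, and let $0<\rho'<\rho$ and $R>0$. Since $\Phi$ is defined for all $x$, the radius
playing the role of $\sigma$ can be taken as large as we like. We obtain a Keller map $\Phi'$ on
$D_R\times\A^1$ with $\Phi'=\Phi\circ\gamma$ on $B(R,\rho')$, where $\gamma$ is as close to the
identity as we like. The same holds starting from a Keller map on $D_\rho\times\A^1$.

\step{3}{Passage to the limit.}
Put $\rho_1'=s$. For $n\ge2$, put $\rho_n'=n+\max(r,s)$ and $\rho_n=\rho_n'+1$. Let $W_n$ be
$B(\rho'_{n+1},\rho'_n)$ for $n$ odd and $B(\rho'_n,\rho'_{n+1})$ for $n$ even. These bidiscs increase,
contain $B(r,s)$, and exhaust the plane. By $2^\circ$ and \eqref{lip}, we can construct inductively
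Keller maps $F_n$, defined on $\A^1\times D_{\rho_n}$ for $n$ odd and on $D_{\rho_n}\times\A^1$ for $n$
even, such that
\[
|F_{n+1}-F_n|\le2^{-n}\ \text{ on }W_n,\qquad
F_{n+1}=F_n\circ\alpha_{n+1}\ \text{ on }B(r,s),\qquad
\|\alpha_{n+1}-\id\|_{r,s}\le2^{-n}\theta .
\]
The sequence $(F_n)_{n\ge m}$ converges on $W_m$ for every $m$. Its limit $E$ is therefore entire, and
$\Jac E=1$. By \eqref{lip}, the maps $\alpha_1\circ\dots\circ\alpha_n$ converge on $B(r,s)$ to a map
$\alpha$ which is $\theta$-close to the identity. Since
$F_n=F\circ\alpha_1\circ\dots\circ\alpha_n$ on $B(r,s)$, we get $E=F\circ\alpha$ there.
\end{proof}

\section{Application to the Jacobian problem and to approximation by entire maps}

\subsection{Non-injective entire Keller maps}

\begin{theo}\label{counter}
There exist entire power series $P,Q\in K[[x,y]]$ with $P_xQ_y-P_yQ_x=1$ such that the map
$(P,Q):K^2\to K^2$ is not injective.
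\end{theo}

\begin{proof}
Let $a(y)=y+\cdots\in\Q[[y]]$ be the solution of $a-\frac34a^2=y$ with $a(0)=0$. By the inverse
function theorem, it converges for $|y|\le\sigma$ if $\sigma$ is small enough. Put
\[
F(x,y)=\Bigl(x^2+a(y),\ \ x^3+\bigl(\tfrac32a(y)-1\bigr)x\Bigr).
\]
Then
\[
\Jac F=2x\cdot\tfrac32a'x-a'\bigl(3x^2+\tfrac32a-1\bigr)=a'\bigl(1-\tfrac32a\bigr)=1 .
\]
So $F$ is a Keller map on $B(2,\sigma)$. Its restriction to $y=0$ parametrizes a nodal cubic, and
$F(1,0)=F(-1,0)=(1,0)$. Apply \ref{main} with $r=1$ and any $s<\omega\sigma$. We get an entire Keller
map $E$ with $E=F\circ\alpha$ on $B(1,s)$, for an automorphism $\alpha$ of $B(1,s)$. The two distinct
$K$-points $\alpha^{-1}(1,0)$ and $\alpha^{-1}(-1,0)$ have the same image under $E$.
\end{proof}

Taking products with the identity, we see that the question of the introduction has a positive answer
if and only if $n=1$.

Let $\mathcal K$ be the set of entire Keller maps of the plane, with the topology defined by the norms
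$|\cdot|_{R,R}$, $R\in\N\setminus\{0\}$. It is closed in the Fr\'echet space of all entire maps, so it
is a Baire space. The failure of injectivity is typical in it.

\begin{coro}\label{generic}
The maps $F\in\mathcal K$ for which $\{z\in K^2\mid F(z)=F(0)\}$ is infinite form a dense $G_\delta$
subset of $\mathcal K$.
\end{coro}

\begin{proof}
Let $\mathcal U_N$ be the set of $F$ for which this fiber has at least $N$ points. The solutions of
$F(z)=F(0)$ are simple, so by Hensel's lemma they persist under small perturbations of $F$. Thus
$\mathcal U_N$ is open. Since $\mathcal U_1=\mathcal K$, it suffices by Baire's theorem to show that
$\mathcal U_N$ lies in the closure of $\mathcal U_{2N}$.

Compose the map of \ref{counter} with translations and with an element of $\mathrm{SL}_2(K)$. We
obtain $G\in\mathcal K$ such that $G(0)=0$, $DG(0)$ is the identity matrix, and $G(z_0)=0$ for some
$z_0\neq0$ in $K^2$. By the inverse function theorem at $0$ and at $z_0$, every point of $K^2$ close to
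$0$ has at least two preimages in $K^2$. For $\lambda\in K^\times$, put
$G_\lambda(z)=\lambda^{-1}G(\lambda z)$. Then $G_\lambda\in\mathcal K$ fixes $0$, and
$G_\lambda\to\id$ as $\lambda\to0$. Any given point of $K^2$ has at least two preimages under
$G_\lambda$ once $\lambda$ is small. So, for $F\in\mathcal U_N$, the maps $F\circ G_\lambda$ tend to
$F$ and lie in $\mathcal U_{2N}$ for small $\lambda$.
\end{proof}

\subsection{Approximation by polynomial automorphisms}

From now on we write $B_\rho=B(\rho,\rho)$, $|\cdot|_\rho=|\cdot|_{\rho,\rho}$ and
$\|\cdot\|_\rho=\|\cdot\|_{\rho,\rho}$. By a {\it special automorphism} we mean a polynomial
automorphism of the plane with Jacobian $1$. The following result rests on the decomposition of
divergence-free vector fields into shears, as in \cite{An,AL}. Its first part is essentially the
lifting argument of van den Essen, Maubach and V\'en\'ereau \cite{EMV}.

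\begin{prop}\label{AL}
\begin{enumerate}
\item If the residue characteristic is $0$, every Keller map $h$ on $B_1$ with $\|h-\id\|_1<1$ is a
uniform limit on $B_1$ of special automorphisms.
\item If the residue characteristic is positive, there exists $0<\theta_0<1$, depending only on $K$,
such that every Keller map $h$ on $B_2$ with $\|h-\id\|_2\le\theta_0$ is a uniform limit on $B_1$ of
special automorphisms.
\end{enumerate}
\end{prop}

\begin{proof}
We treat the two cases together in the first step.

\step{1}{Decomposition of $h-\id$.}
In case 1 put $\rho=\rho'=1$. In case 2 let $1\le\rho'<\rho\le2$. Put
\[
\nu=\max_{n\ge1}\ (\rho'/\rho)^{n-1}/|n| .
\]
Thus $\nu\ge1$, with $\nu=1$ in case 1. Let $h=\id+v$ be a Keller map on $B_\rho$ with
$\|v\|_\rho\le\theta<1$. The equation $\Jac h=1$ reads $\operatorname{div}v=-\Jac v$, so
$|\operatorname{div}v|_\rho\le\theta^2$. Hence $w=\int_0^y\operatorname{div}v\,dy$ converges on
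$B_{\rho'}$, and $\|(0,w)\|_{\rho'}\le\nu\theta^2$. The field $v-(0,w)$ has divergence zero.

For $a,b\ge1$, let $bc_{ab}$ be the coefficient of $x^ay^{b-1}$ in $v_1$, and put
\[
X_{ab}=c_{ab}\,\bigl(bx^ay^{b-1},\ -ax^{a-1}y^b\bigr),\qquad
\gamma_{ab}=|c_{ab}|\rho'^{\,a+b-2}.
\]
We have $\|X_{ab}\|_{\rho'}\le\gamma_{ab}\le\nu\theta$, and $\gamma_{ab}\to0$ as $a+b\to\infty$. A
field of divergence zero is determined by its first component and by the restriction of its second
component to $y=0$. Therefore
\begin{equation}\label{decomp}
v=\bigl(v_1(0,y),0\bigr)+\bigl(0,v_2(x,0)\bigr)+\sum_{a,b\ge1}X_{ab}+O(\nu\theta^2)
\quad\text{on }B_{\rho'} .
\end{equation}
Up to an error as small as we like, we may keep only finitely many $X_{ab}$ and replace the first two
fields by polynomial truncations. Each of these two truncations has weighted norm at most
$\theta\rho/\rho'$, and its sum with $\id$ is a special automorphism.

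\step{2}{Residue characteristic $0$.}
The field $X_{ab}$ is $(\partial_y,-\partial_x)$ applied to $c_{ab}x^ay^b$. Put $d=a+b$. By the
Vandermonde determinant, we can write
\[
c_{ab}x^ay^b=\sum_{j=0}^dc_j(x+jy)^d\qquad\text{with }c_j\in c_{ab}\Q .
\]
In particular $|c_j|\le\theta$. Each map $\id+c_jd\,(x+jy)^{d-1}(j,-1)$ is a special automorphism. By
\eqref{compo}, their composite is $\id+X_{ab}+O(\theta^2)$. Composing over the finitely many terms
kept in \eqref{decomp}, we get a special automorphism $\varphi$, $\theta$-close to the identity, with
$\varphi=h+O(\theta^2)$. Then $\varphi^{-1}\circ h$ is a Keller map which is $\theta^2$-close to the
identity. Repeating this proves assertion 1.

\step{3}{One approximation step in positive residue characteristic.}
Put $\Theta=2\nu\theta$ and suppose that $\Theta<|\pi|^2$. For $c_{ab}\ne0$, write $c_{ab}=\lambda\mu$
with $\lambda\in\pi^\Z$ chosen so that
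\[
\ell=|\lambda|\rho'^{\,b-1}\qquad\text{and}\qquad m=|\mu|\rho'^{\,a-1}
\]
are both at most $\gamma_{ab}^{1/2}/|\pi|$. This is possible because $\ell m=\gamma_{ab}$. The special
automorphisms $S=(x+\lambda y^b,y)$ and $T=(x,y+\mu x^a)$ are at weighted distances $\ell<1$ and $m<1$
from the identity on $B_{\rho'}$. The binomial formula gives
\[
S\circ T-T\circ S=X_{ab}+O\bigl(\gamma_{ab}\max(\ell,m)\bigr).
\]
By \eqref{compo}, it follows that
$(T\circ S)^{-1}\circ S\circ T=\id+X_{ab}+O(\Theta^{3/2}/|\pi|)$. Now compose over the terms kept in
\eqref{decomp}. Since $\nu\theta^2\le\Theta^2\le\Theta^{3/2}/|\pi|\le\Theta$, we obtain a special
automorphism $\varphi$ such that
\begin{equation}\label{onestep}
\|\varphi-\id\|_{\rho'}\le\Theta,\qquad \|\varphi^{-1}\circ h-\id\|_{\rho'}\le\Theta^{3/2}/|\pi| .
\end{equation}

\step{4}{Iteration.}
Put $\rho_n=1+2^{-n}$ for $n\ge0$, and let $\nu_n$ be the constant $\nu$ for the pair
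$(\rho_n,\rho_{n+1})$. The function $j\mapsto1/|j|$ is bounded by a fixed power of $j$, and
$\rho_{n+1}/\rho_n\le1-2^{-n-2}$. Hence there exists $D\ge2$, depending only on $K$, with
$2\nu_n\le D^{n+1}$ for all $n$. Put $\theta_0=|\pi|^2D^{-11}$ and $\theta_n=\theta_0D^{-4n}$. Then
$\Theta_n=2\nu_n\theta_n$ satisfies
\[
\Theta_n\le\theta_0D^{1-3n}<|\pi|^2/2,\qquad \Theta_n^{3/2}/|\pi|\le\theta_{n+1}.
\]
Starting from $h_0=h$, we can thus apply \eqref{onestep} repeatedly. It gives special automorphisms
$\varphi_n$ and Keller maps $h_{n+1}=\varphi_n^{-1}\circ h_n$ with
$\|h_n-\id\|_{\rho_n}\le\theta_n$. On $B_1$ we have $\|\varphi_n-\id\|_1\le2\Theta_n<1$ and
$\|h_n-\id\|_1\le2\theta_n$. Since $h=\varphi_0\circ\dots\circ\varphi_{n-1}\circ h_n$, the inequality
\eqref{lip} gives $\|h-\varphi_0\circ\dots\circ\varphi_{n-1}\|_1\le2\theta_n$. This proves assertion 2.
\end{proof}

\subsection{Runge approximation for Keller maps}

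\begin{theo}\label{runge}
\begin{enumerate}
\item If the residue characteristic of $K$ is $0$, a map on $B_1$ is a uniform limit of entire Keller
maps if and only if it is a Keller map.
\item If the residue characteristic of $K$ is positive, there exists $C>1$, depending only on $K$, such
that every Keller map on $B_C$ is a uniform limit on $B_1$ of entire Keller maps.
\end{enumerate}
\end{theo}

\begin{proof}
We begin with assertion 2. Let $\theta_0$ be as in \ref{AL}, and take $C>2/(\omega\theta_0)$. If $F$ is
a Keller map on $B_C$, then \ref{main} gives an entire Keller map $E$ with $F=E\circ\alpha^{-1}$ on
$B_2$. Here $\alpha^{-1}$ is a Keller map, $\theta_0$-close to the identity on $B_2$. By \ref{AL}, it
is a uniform limit on $B_1$ of special automorphisms $\Phi_n$. The entire Keller maps $E\circ\Phi_n$
tend to $F$ on $B_1$.

In assertion 1, the condition is necessary because the Jacobian is continuous. Conversely, let $F$ be
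a Keller map on $B_1$. Suppose first that it extends to $B_\rho$ for some $\rho>1$. As $\omega=1$, we
can apply \ref{main} with $r=s=1$, and conclude as above by the first part of \ref{AL}.

In general, let $0<\epsilon<1$. Choose a polynomial map $F_1$ such that $|F_1-F|_1<\epsilon$ and such
that $J=\Jac F_1$ satisfies $|J-1|_1<\epsilon$. Then $|J-1|_\rho<\epsilon$ for some $\rho>1$. Since
non-zero integers have absolute value $1$, the map $\gamma=(x,\int_0^yJ\,dy)$ is $\epsilon$-close to the
identity on $B_\rho$ and on $B_1$. Its Jacobian is $J$. Therefore $F_1\circ\gamma^{-1}$ is a Keller map
on $B_\rho$, and \eqref{lip} gives
\[
|F_1\circ\gamma^{-1}-F|_1\le\epsilon\max(1,|F|_1).
\]
So $F$ is a uniform limit of maps to which the previous case applies.
\end{proof}

\begin{rema}
\begin{enumerate}
\item The coefficients of the map in \ref{counter} are obtained by an infinite sequence of corrections
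with no bound on the degrees. The maps of \ref{generic} are not polynomial, since they are \'etale and
have an infinite fiber. For the polynomial conjecture in the plane, these results show only that a
proof must use some property which non-archimedean entire maps do not share.
\item We do not know whether the constant $C$ of \ref{runge} can be taken equal to $1$ in positive
residue characteristic. The normal form \ref{normal} is specific to two variables, and we make no claim
on approximation in higher dimension.
\end{enumerate}
\end{rema}

\end{document}
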